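\documentclass[prl,onecolumn,amsmath,amsfonts]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title{Exact soliton molecules in trapped vector Nonlinear Schr\"odinger systems: existence, shape and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that trapped vector Nonlinear Schr\"odinger systems in two and three dimensions have exact, rigidly rotating soliton molecules with any number of atoms. The couplings need not be small. The shapes of the molecules are given by optimal packings of equal discs. When each component attracts itself and repels the others, they are orbitally stable for all times. For cross couplings of any sign, planar and non-planar molecules whose atoms keep a large distance $d$ last at least for a time $\exp(d^2/100)$.
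\end{abstract}

\maketitle

Much of physics consists in explaining compound objects through their parts. Such an explanation has to answer three questions: whether the compound exists, what shape it takes and how long it lasts. Solitons behave in many ways as particles, so the same questions arise for structures made of light beams or of Bose-Einstein condensates.

Many of these structures have been found numerically, from rotating optical clusters \cite{DK} to the recent polygonal molecules in Rydberg media \cite{Qin}. For graded-index fibers and trapped atomic mixtures, P\'erez-Garc\'{\i}a and Vekslerchik \cite{PV} proposed to place one scalar soliton in each component and to set the group in rotation. They derived an effective central force for almost independent wavepackets and observed long-lived dimers and trimers in simulations. Their argument is approximate and does not produce solutions of the field equations.

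Rigorous results are available for neighbouring problems. They include stable non-rotating states of trapped mixtures \cite{NTV}, stable rotating scalar states in superquadratic traps \cite{NSS}, small-amplitude rotating vortex clusters \cite{GP} and semiclassical vector soliton dynamics on bounded time intervals \cite{MPS}. For a lowest Landau level system, Thomann \cite{Th} constructed diverging multi-solitons and controlled superpositions of solitons at distance $d$ for times of order $d^2$. To our knowledge the existence and the stability of the molecules of Ref.~\cite{PV} have remained unproved.

In this letter we address the three questions for widely separated atoms. Theorem 1 constructs exact molecules with any number of atoms, identifies their shapes and justifies the force law of Ref.~\cite{PV}. Theorem 2 proves stability for all times when the self-interaction is attractive and the cross-interaction repulsive. Theorem 3 gives an exponentially long lifetime for arbitrary cross couplings and orbits. We use Lyapunov--Schmidt reduction \cite{FW} in its variational form, which is known to lead to packing problems for elliptic spikes \cite{GW}. We avoid resonant parameters as in Ref.~\cite{MM}, and we use the energy method of Refs.~\cite{CL}.

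\medskip\noindent{\em The model.-} Let $D=2$ or $3$ and $N\ge2$, and let $(g_{jk})$ be a real symmetric matrix. We study
\begin{equation}\label{basic}
i\partial_tu_j=\Big[H+\sum_kg_{jk}|u_k|^2\Big]u_j,\qquad H=\tfrac12(-\Delta+r^2),\qquad j=1,\dots,N,
\end{equation}
where $\br=(x_1,\dots,x_D)$ and $r=|\br|$. We use the real scalar product $(f,h)=\mathrm{Re}\int\bar fh\,dV$, with norm $\|\cdot\|$, and operators may be only real-linear. Let $\Sigma$ be the form domain of $H$ and $Y$ its operator domain, with $\|f\|_Y=\|Hf\|$. This norm is equivalent to $\|f\|_{2,2}+\|r^2f\|$, where $\|\cdot\|_{2,2}$ is the Sobolev norm of order two. Hence $\|fh\|_Y\le C\|f\|_{2,2}\|h\|_Y$. Equations (\ref{basic}) are locally well posed in $\Sigma$ and in $Y$, and solutions continue while their norm stays bounded. They conserve the masses $\|u_j\|^2$, the energy and the angular momentum \cite{Caz}.

Put $\br^\perp=(-x_2,x_1,0)$ and $L_z=-i\br^\perp\cdot\nabla$, omitting third coordinates when $D=2$. A rigid rotation $u_j=e^{-i\mu_jt}e^{-i\Omega tL_z}v_j$ with angular velocity $\Omega=1-\ep$ solves Eqs.~(\ref{basic}) if
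\begin{equation}\label{rot}
\mathcal F_j(v):=\Big[h_\ep-\mu_j+\sum_kg_{jk}|v_k|^2\Big]v_j=0,\qquad h_\ep=H-\Omega L_z=h_0+\ep L_z .
\end{equation}
These are the equations for critical points of $S=\mathcal E-\sum_j\mu_j\|v_j\|^2$, where
\[
\mathcal E(v)=\sum_j(v_j,h_\ep v_j)+\tfrac12\sum_{j,k}g_{jk}\int|v_j|^2|v_k|^2dV
\]
is a conserved quantity. In a common eigenbasis of $H$ and $L_z$ the eigenvalues of $h_\ep$ are
\begin{equation}\label{levels}
D/2+\ep n_++(2-\ep)n_-+n_3,\qquad n_\pm,n_3\in\{0,1,\dots\},
\end{equation}
with $n_3=0$ if $D=2$. Moreover $h_0=\frac12\Pi^2+\frac12x_3^2$, where $\Pi=-i\nabla-\br^\perp$. By the diamagnetic inequality, the norm $\|f\|_*=(f,h_0f)^{1/2}$ controls the $L^2$ and $L^4$ norms. For $a$ in the $(x_1,x_2)$ plane, $h_0$ commutes with the magnetic translation
\[
T_af(\br)=e^{ia^\perp\cdot\br}f(\br-a).
\]

\medskip\noindent{\em Single component case: Stable atoms.-} An {\em atom} is a positive radial solution $\phi\in\Sigma$ of $(H+g\phi^2)\phi=\mu\phi$. Its mass is $m=\|\phi\|^2$. Comparison with Gaussians and interior elliptic estimates give, for all $0<\sigma<1$,
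\begin{equation}\label{tails}
\phi\ge c_\sigma e^{-(1+\sigma)r^2/2},\qquad|\partial^\alpha\phi|\le C_{\alpha,\sigma}e^{-(1-\sigma)r^2/2}.
\end{equation}
The linearized operators are
\[
A_-=H-\mu+g\phi^2,\quad A_+=A_-+2g\phi^2,\quad Aw=A_+\mathrm{Re}\,w+iA_-\mathrm{Im}\,w,\quad B=A-L_z .
\]
Here $A_-\ge0$, with kernel spanned by $\phi$. The kernel of $B$ contains the three-dimensional tangent space $\mathcal T$ at $\phi$ to the family $e^{i\vartheta}T_a\phi$. We call the atom {\em nondegenerate} if $\ker B=\mathcal T$. We call it {\em stable} if $(p,A_+p)>0$ for all real $p\neq0$ orthogonal to $\phi$. This is the usual sufficient condition for the stability of an isolated soliton.

\medskip\noindent{\bf Lemma 1.} {\em (a) If $g>0$ there is one atom for each $\mu>D/2$. It is stable, and it is nondegenerate except for countably many $\mu$.

(b) If $g<0$, every stable atom is nondegenerate, and $(w,Bw)\ge c\|w\|_*^2$ for all $w$ orthogonal to $\phi$ and $\mathcal T$.

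(c) If $g<0$ there are stable atoms of every small mass. For $D=2$ there are stable atoms of every mass below the collapse threshold $|g|m=\frac12\|Q_T\|^2$, where $Q_T>0$ is the Townes profile, $\Delta Q_T-Q_T+Q_T^3=0$.}

\medskip
For weak magnetic fields, a result related to (b) is proved in Ref.~\cite{BNV}.

{\em Proof.} Use polar coordinates $(r_\perp,\theta)$ in the $(x_1,x_2)$ plane. On axisymmetric functions $B=A$. For $n\ge1$, on functions $w=fe^{in\theta}+\bar he^{-in\theta}$ and in the variables $(f+h,f-h)$, the operator $B$ acts as
\[
B_n=\begin{pmatrix}A_{+,n}&-n\\-n&A_{-,n}\end{pmatrix}.
\]
Here $A_{\pm,n}$ is the restriction of $A_\pm$ to angular dependence $e^{in\theta}$. Each $B_n$ has compact resolvent, and the translation modes lie in $\ker B_1$.

(a) Existence and uniqueness follow from convexity in the density, as in Ref.~\cite{LSY}. Since $A_+>0$, the atom is stable, it depends analytically on $\mu$, and the axisymmetric kernel of $B$ is spanned by $i\phi$. As $\nu=\mu-D/2\to0$ the atom bifurcates from the Gaussian, with $g\phi^2=2^{D/2}\nu e^{-r^2}+o(\nu)$ uniformly. At $\nu=0$, $B_n$ has a simple zero eigenvalue, both components of the eigenvector being $r_\perp^ne^{-r^2/2}$, and all its other eigenvalues are positive. First order perturbation theory moves the zero eigenvalue to $(2^{1-n}-1)\nu+o(\nu)$. The eigenvalues of $B_n$ can be labelled as analytic functions of $\mu>D/2$ (Ref.~\cite{Kato}, Theorem VII.3.9). So exactly one of them vanishes identically if $n=1$, and none does if $n\ge2$. The others have countably many zeros.

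(b) Write $\phi=\Phi(s)$ with $s=r^2/2$. Differentiating the equation for $\phi$ gives
\begin{equation}\label{ident}
A_+(-x_1\Phi')=x_1\Phi,\qquad A_+\big[x_1x_2(\Phi''-\Phi)\big]=-2g\,x_1x_2(\Phi^3+3\Phi\Phi'^2).
\end{equation}
The operator $A_+$ is positive definite on functions odd in $x_1$. It therefore obeys the maximum principle in $\{x_1>0\}$ and in $\{x_1,x_2>0\}$. Hence
\begin{equation}\label{convex}
\Phi'<0,\qquad\Phi''>\Phi\qquad(s>0).
\end{equation}
On functions $r_\perp^nf(s)e^{in\theta}$, $H$ acts as $f\mapsto-sf''-(D/2+n)f'+sf$. The equation for $\Phi$ and its derivative then yield
\[
B_n\begin{pmatrix}-r_\perp^n\Phi'\\ r_\perp^n\Phi\end{pmatrix}=\begin{pmatrix}(n-1)r_\perp^n(\Phi''-\Phi)\\0\end{pmatrix}.
\]
The off-diagonal entries of $B_n$ are negative, so its lowest eigenvalue is simple and has a positive eigenvector. Pairing with this eigenvector shows that the eigenvalue is zero for $n=1$ and positive for $n\ge2$.

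In the axisymmetric sector, $A_+$ is positive on $\phi^\perp$ and $(\phi,A_+\phi)<0$, so $A_+$ has no kernel. Thus $\ker B=\mathcal T$, and $(w,Bw)>0$ for $w\ne0$ orthogonal to $\phi$ and $\mathcal T$. Finally $\mu<D/2$, because $\mu$ is the lowest eigenvalue of $H+g\phi^2$. So $(w,Bw)$ is the sum of the coercive form of $h_0-\mu$ and a weakly continuous form, and strict positivity implies coercivity.

(c) Along the branch bifurcating from the Gaussian, $A_+$ tends to $H-D/2$, which gives the first claim. For $D=2$ and masses below the threshold, the energy has a positive radial minimizer $\phi$ of that mass \cite{Zh}. It satisfies $A_+\ge0$ on $\phi^\perp$. Pair the first identity in (\ref{ident}) with the lowest eigenfunction of $A_+$ among functions odd in $x_1$. This shows that the corresponding eigenvalue is not zero. Hence $A_+>0$ in all non-radial sectors, and (\ref{convex}) holds.

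Suppose that a radial $p\ne0$ satisfies $p\perp\phi$ and $(p,A_+p)=0$. After a change of sign, $A_+p=-\lambda\phi$ with $\lambda\ge0$. We have $A_+\phi=2g\phi^3$, $A_+(\phi+\br\cdot\nabla\phi)=2(\mu-r^2)\phi$ and $\phi\perp\phi+\br\cdot\nabla\phi$. Therefore
\begin{equation}\label{orth}
(p,\phi)=(p,s\phi)=0,\qquad(p,\phi^3)\ge0 .
\end{equation}
The set $\{p>0\}$ is an interval in $s$. Otherwise, a combination $\tilde p\perp\phi$ of the restrictions of $p$ to two components of this set would have $(\tilde p,A_+\tilde p)\le0$. It would then solve $A_+\tilde p=\tilde\lambda\phi$. Since it vanishes where $p<0$, this forces $\tilde\lambda=0$ and then $\tilde p=0$, which is false.

Both ends $s_1,s_2$ of the interval lie in $(0,\infty)$, since otherwise $p$ times a linear function of $s$ would have one sign, against (\ref{orth}). By (\ref{convex}), $\Phi^2$ is strictly convex. If $\ell(s)$ is its chord through $s_1$ and $s_2$, then $(\Phi^2-\ell)p\le0$, and not identically zero. Thus $(p,\phi^3)<0$, a contradiction. $\square$

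\medskip\noindent{\em Formalism for the multicomponent case.-} Fix atoms $\phi_j$ with parameters $g_{jj},\mu_j,m_j$. For centers $a=(a_1,\dots,a_N)$ in the plane and phases $\vartheta_j$, let $\Psi_{a,\vartheta}$ have components $\psi_j=e^{i\vartheta_j}T_{a_j}\phi_j$. Since $(\psi_j,L_z\psi_j)=m_j|a_j|^2$,
\begin{gather*}
\mathcal E(\Psi_{a,\vartheta})=\mathcal E_*+\ep I(a)+\sum_{j<k}g_{jk}W_{jk}(a_j-a_k),\\
I(a)=\sum_jm_j|a_j|^2,\qquad W_{jk}(\mathbf Q)=\int\phi_j^2(\br-\mathbf Q)\,\phi_k^2(\br)\,dV,
\end{gather*}
where $\mathcal E_*$ is a constant. The overlap $W_{jk}$ is the interaction potential proposed in Ref.~\cite{PV}. Up to the end of the proof of Theorem 2 we assume that all $g_{jk}$ with $j\ne k$ are nonzero and have the sign of $\ep$. Then $\mathcal E(\Psi_{a,\vartheta})=\mathcal E_*+\mathrm{sign}(\ep)F(a)$, with
\[
F(a)=|\ep|I(a)+\sum_{j<k}|g_{jk}|W_{jk}(a_j-a_k).
\]
The natural bond length is
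\[
d=\sqrt{2\ln(1/|\ep|)}.
\]

A {\em packing} is a planar configuration $b$ with $|b_j-b_k|\ge1$ for all $j\neq k$. A nonempty, compact, rotation invariant set $\mathcal P$ of packings is {\em locally optimal} if $I$ has a constant value $I_0$ on $\mathcal P$ and is larger at all other packings near $\mathcal P$. The global minimizers of $I$ always form such a set. For equal masses, finding them is the penny-packing problem of Graham and Sloane \cite{GS}.

Fix a locally optimal $\mathcal P$ and let $\mathcal O_\kappa$ be its closed $\kappa$-neighbourhood in $\mathbb R^{2N}$. Choose $\kappa$ so small that, on $\mathcal O=\mathcal O_{2\kappa}$, we have $|b_j-b_k|^2\ge0.99$ and every packing outside $\mathcal P$ has $I>I_0$. All estimates below are uniform for $a\in d\,\mathcal O$ as $\ep\to0$.

\medskip\noindent{\bf Lemma 2.} {\em If $a\in d\,\mathcal O$ and $F(a)\le\min_{d\mathcal O}F+2|\ep|$, then
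\begin{equation}\label{shape}
\dist(a/d,\mathcal P)\to0 .
\end{equation}
If $F(a)\le\min_{d\mathcal O}F+C|\ep|^{1.3}$, then also}
\begin{equation}\label{force}
(1-\Omega^2)m_ja_j+\sum_{k\ne j}g_{jk}\nabla W_{jk}(a_j-a_k)=O(|\ep|^{1.1}).
\end{equation}

{\em Proof.} By (\ref{tails}), $W_{jk}(d\mathbf q)=|\ep|^{|\mathbf q|^2+o(1)}$ for bounded $\mathbf q$, and its derivatives obey the same upper bound. Testing with $(1+\sigma)db$, where $b\in\mathcal P$ and $\sigma$ is arbitrarily small, gives $\min F\le|\ep|d^2(I_0+o(1))$. So every limit point of $a/d$ is a packing in $\mathcal O$ with $I\le I_0$. This proves (\ref{shape}).

Near $a$ the Hessian of $F$ is at most $|\ep|^{0.98}$. A step of length $|\ep|^{0.16}$ along $-\nabla F$ lowers $F$ by at most $C|\ep|^{1.3}$. Hence $|\nabla F(a)|\le C|\ep|^{1.14}$. Since $1-\Omega^2=2\ep-\ep^2$, this gives (\ref{force}). $\square$

\medskip
The trap term in (\ref{force}) is of order $|\ep|d$, so the error is of lower order. The reason why the profiles can be frozen is a gap between two Gaussian exponents. At distance $Q$ the overlap $W_{jk}$ is roughly $e^{-Q^2/2}$. The term $|\psi_k|^2\psi_j$ that deforms an atom is roughly $e^{-Q^2/3}$, and it enters the energy squared.

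To be precise, call a function {\em tame} if each of its Schwartz seminorms is bounded by a power of $d$. The $\psi_j$ are tame. The residual of $\Psi=\Psi_{a,\vartheta}$ is
\begin{equation}\label{res}
\rho_j=\mathcal F_j(\Psi)=\ep L_z\psi_j+\sum_{k\ne j}g_{jk}|\psi_k|^2\psi_j .
\end{equation}
On $d\,\mathcal O$ we have $e^{-|a_j-a_k|^2/3}\le|\ep|^{0.66}$. So, by (\ref{tails}), each term in (\ref{res}) is $|\ep|^{0.655}$ times a tame function.

\medskip\noindent{\em Exact rotating molecules.-} We first allow self-interactions of either sign.

\medskip\noindent{\bf Theorem 1.} {\em Suppose that the atoms are nondegenerate and that
\begin{equation}\label{generic}
\mu_j-D/2\notin\mathbb Z,\qquad\mu_j\notin\spec(h_0+g_{jk}\phi_k^2)\quad(k\ne j).
\end{equation}
Let $\mathcal P$ be locally optimal. Let $\ep$ have the common sign of the cross couplings, be sufficiently small, and satisfy
\begin{equation}\label{nonres}
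\dist(\mu_j,\spec h_\ep)\ge|\ep|^{1.1}\qquad\text{for all }j.
\end{equation}
Then Eqs.~(\ref{rot}) have a solution $v\in Y^N$ with $\|v-\Psi_{a,0}\|_Y\le|\ep|^{0.65}$, where the centers $a$ satisfy (\ref{shape}) and (\ref{force}).}

\medskip
These hypotheses are generic. The operator in (\ref{generic}) is a relatively compact perturbation of $h_0$, so its spectrum is countable. Stable atoms form branches parametrized by $\mu$, because $A_+$ is invertible. By Lemma 1 and Fubini's theorem, the hypotheses on the atoms hold for almost every $(\mu_1,\dots,\mu_N)$ along these branches. If all couplings are positive, however large, this means almost every point of $(D/2,\infty)^N$.

Condition (\ref{nonres}) also holds often. For small $\ep>0$, by (\ref{levels}), it only requires $\dist(\nu/\ep,\mathbb Z)\ge\ep^{0.1}$ for finitely many fixed $\nu\ne0$. This excludes a subset of $(0,\ep_0)$ of measure $O(\ep_0^{1.1})$. For $\ep=-1/q$ with $q$ an integer, the spectrum lies in $D/2+\mathbb Z/q$. Dirichlet's theorem gives arbitrarily large $q$ for which all the numbers $(q-1)(\mu_j-D/2)$ are as close to integers as we like. These $q$ satisfy (\ref{nonres}).

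{\em Proof.} Let $P$ be the orthogonal projector onto the span of the derivatives of $\Psi$ with respect to its $3N$ parameters $\xi=(a,\vartheta)$. We first solve the modified equation $\mathcal F(\Psi+w)+Pw=0$. With $\mu=\mathrm{diag}(\mu_j)$ it reads
\begin{equation}\label{mod}
(h_\ep-\mu+V)w=-\rho-\mathcal N_2(w)-\mathcal N_3(w),
\end{equation}
where
\[
(Vw)_j=\sum_kg_{jk}\big[|\psi_k|^2w_j+2\psi_j\mathrm{Re}(\bar\psi_kw_k)\big]+(Pw)_j .
\]
The term $\mathcal N_3$ is cubic in $w$. The term $\mathcal N_2$ is quadratic, and each of its monomials contains a tame factor.

{\em Step 1: the operator $\mathcal K=h_0-\mu+V$ has a uniformly bounded inverse on $L^2$.} It is self-adjoint, and by gauge invariance we may take $\vartheta=0$. Suppose that $\|w^n\|=1$ and $\mathcal Kw^n\to0$ along a sequence with $d\to\infty$. Then $h_0w^n$ is bounded. Along a subsequence, $T_{a_k}^{-1}w^n_j$ converges weakly, and strongly in $L^2_{\rm loc}$, to some $z_{jk}$ in the domain of $h_0$. The limits satisfy
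\[
(h_0-\mu_j+g_{jk}\phi_k^2)z_{jk}=0\quad(k\neq j),\qquad(B_j+P_j)z_{jj}=0,
\]
where $P_j$ projects onto $\mathcal T_j=\ker B_j$. By hypothesis they all vanish. So $Vw^n\to0$, and then $(h_0-\mu)w^n\to0$. This contradicts the first condition in (\ref{generic}).

{\em Step 2: localized sources do not feel the small divisors.} Let $G_\ep=(h_\ep-\mu)^{-1}$. It commutes with $H$ and $L_z$, and its norm on $Y$ is at most $|\ep|^{-1.1}$ for $\ep\neq0$. The components of $\Pi$ are combinations of the ladder operators of $n_-$ and $n_3$. So $\Pi^\alpha G_0$ and $G_0\Pi^\alpha$ are bounded on $L^2$ and on $Y$ for $|\alpha|\le2$.

Let $\chi$ denote multiplication by a tame function. We have $L_z=\br^\perp\cdot\Pi+r_\perp^2$ and $H=h_0+L_z$. Hence $H\chi$, $L_z\chi$ and $L_z^2\chi$ are finite sums of terms $\chi'\Pi^\alpha$, and also of terms $\Pi^\alpha\chi'$, with $\chi'$ tame and $|\alpha|\le2$. Together with the identity
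\[
G_\ep-G_0=-\ep G_0^2L_z+\ep^2G_\ep G_0^2L_z^2,
\]
this gives
\begin{equation}\label{loc}
\|\chi G_0\|_{L^2\to Y}\le d^C,\qquad\|(G_\ep-G_0)\chi\|_{Y\to Y}\le d^C|\ep|^{0.9}.
\end{equation}
The same bounds hold with $V$ in place of $\chi$, since $V$ is built from tame multipliers, complex conjugation and a projector onto tame functions.

Now $\mathcal K^{-1}=G_0-G_0VG_0(1-V\mathcal K^{-1})$ and $(1+G_0V)^{-1}=1-\mathcal K^{-1}V$. By Step 1 and (\ref{loc}), both have norm at most $d^C$ on $Y$. A Neumann series gives the same kind of bound for $(1+G_\ep V)^{-1}$.

{\em Step 3: solution of (\ref{mod}).} Write the equation as
\[
w=-(1+G_\ep V)^{-1}G_\ep\big[\rho+\mathcal N_2(w)+\mathcal N_3(w)\big].
\]
By (\ref{res}) and (\ref{loc}), the $Y$ norm of the right side is at most
\[
d^C\big(|\ep|^{0.655}+\|w\|_Y^2+|\ep|^{-1.1}\|w\|_Y^3\big).
\]
So the right side maps the ball $\|w\|_Y\le|\ep|^{0.65}$ into itself, with Lipschitz constant at most $d^C|\ep|^{0.2}$. Its fixed point $w$ depends smoothly on $\xi$.

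{\em Step 4: choice of the centers.} Put $\tilde S(\xi)=S(\Psi+w)+\|Pw\|^2$. By gauge invariance it does not depend on $\vartheta$. Expanding in $w$ and using (\ref{mod}),
\[
\tilde S=S(\Psi)+(\rho,w)+O(\|w\|_Y^3)=\text{const}+\mathrm{sign}(\ep)F(a)+O(|\ep|^{1.3}).
\]
Let $a$ minimize $\mathrm{sign}(\ep)\tilde S$ over $d\,\mathcal O$. By Lemma 2 it satisfies (\ref{shape}) and (\ref{force}). In particular it is an interior point, so $\tilde S$ is stationary there.

Equation (\ref{mod}) says that $v=\Psi+w$ is a critical point of $S(v)+\|P(v-\Psi)\|^2$ at fixed $\xi$. Therefore
\[
0=\partial_\xi\tilde S=2\big(Pw,(\partial_\xi P)w-\partial_\xi\Psi\big).
\]
The vectors $\partial_\xi\Psi$ span the range of $P$. Their Gram matrix, its inverse and $\partial_\xi P$ are bounded by powers of $d$. Thus $\|Pw\|\le d^C\|w\|\,\|Pw\|$, which forces $Pw=0$. So $\mathcal F(v)=0$. $\square$

\medskip\noindent{\em Stability for all times.-} When the atoms are self-attracting, the masses can be prescribed and no resonance condition is needed.

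\medskip\noindent{\bf Theorem 2.} {\em Let $g_{jj}<0$ and $g_{jk}>0$ for $j\ne k$. Let the atoms be stable and let $\mathcal P$ be locally optimal. For every sufficiently small $\ep>0$ there is a nonempty compact set $\mathcal G\subset\Sigma^N$, invariant under phase changes and rotations about the axis, with the following properties.

(i) Each $v\in\mathcal G$ has masses $m_j$ and solves Eqs.~(\ref{rot}), with Lagrange multipliers in place of the $\mu_j$. Moreover $\|v-\Psi_{a,\vartheta}\|_*\le C\ep^{0.65}$ for some $\vartheta$ and some $a$ satisfying (\ref{shape}) and (\ref{force}).

(ii) For each $\delta>0$ there is $\delta'>0$ such that every solution of Eqs.~(\ref{basic}) with $\dist_\Sigma(u(0),\mathcal G)<\delta'$ is global and satisfies $\dist_\Sigma(u(t),\mathcal G)<\delta$ for all $t\in\mathbb R$.}

\medskip
By Lemma 1(c), for $D=2$ this covers all masses below the collapse thresholds.

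{\em Proof.} Let $\mathcal M=\{\Psi_{a,\vartheta}:a\in d\,\mathcal O_\kappa\}$. Fix a small $\gamma>0$, independent of $\ep$, and set
\[
\mathcal U=\{v\in\Sigma^N:\ \|v_j\|^2=m_j,\ \dist_*(v,\mathcal M)\le\gamma\}.
\]
For $v\in\mathcal U$, take the point $\psi_j$ of the family $e^{i\vartheta}T_a\phi_j$ that is closest to $v_j$ in $L^2$. This gives
\[
v_j=e^{i\vartheta_j}T_{a_j}(\phi_j+w_j),\qquad w_j\perp\mathcal T_j,\qquad\|w\|_*\le C\gamma,\qquad a\in d\,\mathcal O .
\]
The constant $C$ does not depend on $\ep$, because $T_a$ preserves both norms.

We bound the three parts of $\mathcal E(v)$ from below. The mass constraint gives $2(\phi_j,w_j)=-\|w_j\|^2$. By Lemma 1(b), the quantity $(v_j,h_0v_j)+\frac12g_{jj}\int|v_j|^4dV$ then exceeds its value at $\phi_j$ by
\[
(w_j,B_jw_j)+O(\|w_j\|_*^3)\ge c\|w_j\|_*^2 .
\]
Next, $L_z=H-h_0\ge-h_0$, so
\[
(v_j,L_zv_j)\ge m_j|a_j|^2-Cd^2\|w_j\|-\|w_j\|_*^2 .
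\]
Finally, the inequality $(1-x)_+^2(1-y)_+^2\ge1-2x-2y$ for $x,y\ge0$ gives
\[
|v_jv_k|^2\ge|\psi_j\psi_k|^2-2|\psi_j||\psi_k|^2|v_j-\psi_j|-2|\psi_j|^2|\psi_k||v_k-\psi_k| .
\]
We add these bounds and use the estimate following (\ref{res}). The terms linear in $w$ total $O(\ep^{0.655}\|w\|)$, so with a smaller $c$,
\begin{equation}\label{lower}
\mathcal E(v)\ge\mathcal E_*+F(a)+c\|w\|_*^2-C\ep^{1.3}.
\end{equation}

By Lemma 2 the minimizers of $F$ on $d\,\mathcal O$ lie in $d\,\mathcal O_\kappa$. Hence $\inf_{\mathcal U}\mathcal E\le\mathcal E_*+\min_{d\mathcal O}F$. Since $h_\ep=\Omega h_0+\ep H$, its form defines a norm equivalent to that of $\Sigma$ for fixed $\ep$. The quartic terms are bounded on $\mathcal U$, so minimizing sequences are bounded in $\Sigma^N$. The embedding $\Sigma\subset L^2\cap L^4$ is compact and $\mathcal U$ is weakly closed. Every minimizing sequence therefore has a subsequence converging weakly to a minimizer. The norms converge too, so the convergence is strong.

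Let $\mathcal G$ be the compact set of minimizers. For $v\in\mathcal G$, (\ref{lower}) gives $\|w\|_*^2\le C\ep^{1.3}$ and $F(a)\le\min F+C\ep^{1.3}$. By Lemma 2, $\dist_*(v,\mathcal M)\le\gamma/2$. So only the mass constraints are active, and (i) follows.

If (ii) failed for some small $\delta$, there would be solutions with $\dist_\Sigma(u^n(0),\mathcal G)\to0$ and times $t_n$ with $\dist_\Sigma(u^n(t_n),\mathcal G)=\delta$. Rescale the components of $u^n(t_n)$ to have masses $m_j$. By the conservation laws the factors tend to one, and we obtain a minimizing sequence in $\mathcal U$. A subsequence converges to a point of $\mathcal G$, a contradiction. The resulting bound in $\Sigma$ also gives global existence. $\square$

\medskip\noindent{\em Lifetime of general molecules.-} We now allow arbitrary real cross couplings and orbits of any shape. A single atom moves without deformation along any solution of $\ddot\bR+\bR=0$ \cite{VJV}. Given $N$ such orbits $\bR_j(t)\in\mathbb R^D$, write
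\begin{equation}\label{moving}
u_j(t,\br)=e^{-i\mu_jt}e^{i\dot\bR_j\cdot(\br-\bR_j/2)}(\phi_j+w_j)(t,\br-\bR_j).
\end{equation}

\noindent{\bf Theorem 3.} {\em Let the atoms be stable. There is $\delta_0>0$, depending only on the atoms and the couplings, with the following property. Suppose that $|\bR_j(t)-\bR_k(t)|\ge d$ for all $t$ and $j\ne k$, and that $e^{-d^2/5}\le\delta\le\delta_0$. If $\|w(0)\|_Y\le\delta$, then the solution exists and satisfies
\[
\|w(t)\|_Y\le\delta^{1/2}\qquad\text{for }|t|\le\delta^{-1/20}.
\]
In particular, a superposition of atoms keeps its form, with error $e^{-d^2/10}$, up to time $e^{d^2/100}$.}

\medskip
The difficulty is that each component is stirred by the other atoms, which act on it as moving potentials that are not small. The linearized energy is therefore not approximately conserved. We replace it by the number of Bogoliubov quasiparticles, which differs from the $L^2$ norm only near the atom. For a stable atom, let $P_\perp$ project onto the orthogonal complement of $\phi$ and $i\phi$. Then $\tilde A=P_\perp AP_\perp+1-P_\perp$ is positive definite.

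\medskip\noindent{\bf Lemma 3.} {\em There is a symmetric operator $K$, with $e^{r^2/8}K$ bounded on $L^2$, such that $\mathcal Q(\eta)=\|\eta\|^2+(\eta,K\eta)$ is equivalent to $\|\eta\|^2$ and is conserved by $i\dot\eta=\tilde A\eta$.}

{\em Proof.} For real $y$, put $\zeta_y=(\tilde A+iy)^{-1}i\eta=(y-i\tilde A)^{-1}\eta$, and define
\[
\mathcal Q(\eta)=\frac1\pi\int_{\mathbb R}(i\eta,\zeta_y)\,dy=\frac1\pi\int_{\mathbb R}(\zeta_y,\tilde A\zeta_y)\,dy .
\]
If $\eta$ solves $i\dot\eta=\tilde A\eta$, so does $\zeta_y$. The integrand is therefore conserved, and it is positive for $\eta\ne0$.

Write $\tilde A=H_1+X$, where $H_1=A_-+\phi^2$ is complex-linear and positive definite. The remainder $X$ consists of terms with a factor $\phi^2$ and of a bounded finite rank operator with range in the complex span of $\phi$ and $\phi^3$. So $e^{r^2/4}X$ is bounded. With $H_1$ in place of $\tilde A$, the integral defining $\mathcal Q$ equals $\|\eta\|^2$ by the spectral theorem. The resolvent identity then gives the stated form of $\mathcal Q$, with
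\[
K=\frac1\pi\int_{\mathbb R}i\,(H_1+iy)^{-1}X(\tilde A+iy)^{-1}\,i\,dy .
\]
Both resolvents are compact and have norm $O((1+|y|)^{-1})$. For $\tilde A$ this follows from positivity when $y$ is bounded, and from a Neumann series when $y$ is large. So $K$ is compact. It is symmetric because transposition changes $y$ into $-y$. Positivity of $\mathcal Q$ and compactness of $K$ give the equivalence with $\|\eta\|^2$.

The weighted bound is an Agmon estimate \cite{Ag}. Let $(H_1+iy)h=f$ and $\varphi=\min(r^2/4,n)$. Pairing with $e^{2\varphi}h$ removes the term in $y$ and gives
\[
\int\big(\tfrac38r^2-C\big)e^{2\varphi}|h|^2dV\le\|e^\varphi f\|\,\|e^\varphi h\| .
\]
Using $\|h\|\le C\|f\|$ on a fixed ball and letting $n\to\infty$, we get $\|e^{r^2/4}h\|\le C\|e^{r^2/4}f\|$, uniformly in $y$. By the Cauchy--Schwarz inequality, $\|e^{r^2/8}h\|\le C(1+|y|)^{-1/2}\|e^{r^2/4}f\|$. So the integral for $e^{r^2/8}K$ converges in norm. $\square$

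\medskip
{\em Proof of Theorem 3.} Substituting (\ref{moving}) in Eqs.~(\ref{basic}) gives
\[
i\dot w_j=(A_j+Z_j)w_j+f_j,\qquad Z_j(t,\br)=\sum_{k\ne j}g_{jk}\phi_k^2(\br+\bR_j-\bR_k).
\]
The term $f_j$ contains $Z_j\phi_j$, linear terms whose coefficients are products of two different atoms, and terms of higher order in $w$. By (\ref{tails}) and the product estimate in $Y$,
\begin{equation}\label{source}
\|f\|_Y\le C\big(e^{-d^2/5}+\|w\|_Y^2\big)\qquad\text{if }\|w\|_Y\le1 .
\end{equation}

Drop the index $j$ and consider the linear equation $i\dot w=(A+Z)w$, with datum $w_0$, on an interval of length $\tau=\delta^{-1/20}$. Put $\omega=e^{-d^2/10}$. The potential $Z$ is real and its spatial derivatives are uniformly bounded. By (\ref{tails}), $|Z|e^{-r^2/8}\le C\omega$ and $\|Z\phi\|\le C\omega$. Decompose $w=(\alpha+i\beta)\phi+\eta$, with $\eta=P_\perp w$ and $\alpha,\beta$ real. Since $A_-\phi=0$,
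\begin{gather*}
\dot\alpha=O(\omega\|w\|),\qquad\dot\beta=O(|\alpha|+\|\eta\|+\omega\|w\|),\\
i\dot\eta=(\tilde A+Z)\eta+O(|\alpha|+\omega\|w\|),
\end{gather*}
the last error being measured in $L^2$. We have $(\eta,iZ\eta)=0$, and Lemma 3 gives $|(K\eta,iZ\eta)|\le C\omega\|\eta\|^2$. Hence
\[
\Big|\frac d{dt}\mathcal Q(\eta)\Big|\le C\|\eta\|\,(|\alpha|+\omega\|w\|).
\]
Integrating in turn for $\alpha$, $\eta$ and $\beta$ yields
\[
\sup\|w\|\le C\tau^2\big(\|w_0\|+\tau\omega\sup\|w\|\big).
\]
Now $\tau^3\omega\le\delta^{7/20}$ is small, so $\sup\|w\|\le C\tau^2\|w_0\|$.

The function $Hw$ solves the same linear equation with the source $[H,A+Z]w$. This commutator is of first order with bounded coefficients, so the source is bounded by $C\|w\|^{1/2}\|Hw\|^{1/2}$. By Duhamel's formula, $M=\sup\|Hw\|$ satisfies
\[
M\le C\tau^2\|Hw_0\|+C\tau^4\|w_0\|^{1/2}M^{1/2}.
\]
Thus the linear propagator has norm at most $C\tau^8$ on $Y$.

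Return to the full equation. As long as $\|w\|_Y\le\delta^{1/2}$ and $|t|\le\tau$, (\ref{source}) and Duhamel's formula give
\[
\|w(t)\|_Y\le C\tau^9\delta=C\delta^{0.55}\le\tfrac12\delta^{1/2},
\]
provided $\delta_0$ is small. A continuity argument completes the proof. $\square$

\medskip\noindent{\em Examples of soliton molecules.-} Let $m_{\rm tot}=\sum_jm_j$ and let $\bar b$ be the center of mass of a packing. Then
\[
I(b)=m_{\rm tot}|\bar b|^2+m_{\rm tot}^{-1}\sum_{j<k}m_jm_k|b_j-b_k|^2 .
\]
For any masses, the optimal packing is therefore a unit segment if $N=2$ and an equilateral triangle if $N=3$, with $\bar b=0$. Theorems 1 and 2 turn these into exact dimers and trimers for $D=2$ and $D=3$. For a dimer of length $Q$, (\ref{shape}) and (\ref{force}) become
\[
Q\sim\sqrt{2\ln(1/|1-\Omega|)},\qquad1-\Omega^2=-g_{12}\Big(\frac1{m_1}+\frac1{m_2}\Big)\frac{W_{12}'(Q)}{Q}+O(|1-\Omega|^{1.1}).
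\]
Repulsive dimers turn more slowly than the trap frequency and attractive ones turn faster. For larger $N$, each locally optimal set of packings gives an isomer.

Theorem 3 also yields non-planar molecules. Let $\mathbf c_1,\dots,\mathbf c_N$ be the vertices of any polyhedron. Choose a vector $\mathbf n$ that is not parallel to any $\mathbf c_j-\mathbf c_k$, and set
\[
\bR_j(t)=\lambda\,(\mathbf c_j\cos t+\mathbf n\times\mathbf c_j\sin t).
\]
The relative orbits are nondegenerate ellipses, so the minimal distance $d$ is proportional to $\lambda$. For large $\lambda$ the polyhedron reappears after every trap period, for at least $e^{c\lambda^2}$ periods.

\medskip\noindent{\em Conclusions.-} Soliton molecules exist as exact solutions of the trapped vector system, for any number of atoms and with no smallness condition on the cross couplings. Their geometry reduces to a packing problem. They are stable for all times if the atoms attract themselves and repel each other, and they are exponentially long-lived for all cross couplings.

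The results are asymptotic in the separation, with thresholds that we have not computed and exponents that we have not optimized. Theorem 2 gives the stability of a set of molecules, not of each orbit in it. Condition (\ref{generic}) excludes identical atoms with all couplings equal, which is the case simulated in Ref.~\cite{PV}. That case is covered at large separation by Theorem 3, but not by Theorem 1. Stability for all times with repulsive self-interaction, and molecules containing vortices, are not settled here.

\end{document}
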